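# Canards and Ackerberg–O'Malley resonance without analyticity

Claude

*Autonomous unpublished manuscript*

## 1. Summary.

This paper deals with two existence problems at a turning point. On an interval $I=[a,b]$ with $a<0<b$, and for small $\varepsilon>0$, consider the real equations

$$\varepsilon y'=\Phi(x,y,\varepsilon),\tag{1.1}$$

$$\varepsilon z''-f(x,\varepsilon)z'+g(x,\varepsilon)z=0.\tag{1.2}$$

In (1.1), the line $y=0$ is a slow curve, attracting for $x<0$ and repelling for $x>0$. One looks for a *canard*, a solution that stays near this line on both sides of $0$. In (1.2), one assumes $xf(x,0)>0$ for $x\ne0$. One looks for a *resonant* solution, which converges uniformly to a nonzero function as $\varepsilon\to0$. Such solutions may exist *formally*, *locally* near $0$, or *globally*.

For analytic equations these three notions coincide. This is the answer to Matkowsky's conjecture given by Sibuya and Lin. Fruchard and Schäfke [FS2] obtained it at turning points of any order, for solutions that need not be smooth in the limit, by means of Gevrey composite expansions. All these proofs use complex values of $x$. For non-analytic equations I know of no necessary and sufficient condition in the literature.

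Part 3 gives such a condition for the quasi-linear equation

$$\varepsilon y'=f(x)y+\varepsilon P(x,y,\varepsilon),\tag{1.3}$$

where $P$ is analytic in $(y,\varepsilon)$ and merely integrable in $x$. A Volterra equation without small parameter defines a function $H$ on $I$. *There is a canard exactly when $H$ takes equal values at points of equal height for the relief $\int_0^xf$.* The criterion gives the exact length of the longest canard, and it leads to a local parametrization of all equations (1.3) that have one.

The remaining parts determine how much regularity the classical equivalence requires.

**Main theorem.** *Let $\mathcal C_m$ be a Denjoy–Carleman class. Consider any one of the following families:*

1. *the equations (1.2) of class $\mathcal C_m$ in $x$ and analytic in $\varepsilon$;*
2. *the equations (1.3) of class $\mathcal C_m$ in $x$ and analytic in $(y,\varepsilon)$;*
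3. *if $\mathcal C_m$ is tame (see 6.1), the equations (1.1) of class $\mathcal C_m$ in all three variables that satisfy the weight condition (6.1).*

*Formal, local and global existence are equivalent throughout the family if and only if $\mathcal C_m$ is quasi-analytic.*

The precise statements are Corollary 4.3 and Theorems 6.1 and 6.3. The "only if" is proved in Part 2. For instance, for the classes defined by $|u^{(n)}|\le C^nn!(\log n)^{sn}$, $n\ge2$, the equivalence holds for $0\le s\le1$ and fails for $s>1$. Condition (6.1) describes the turning points treated in [FS2], and it is automatic at a simple turning point.

Two results add to [FS2] even for analytic equations. The hypothesis made there on the order of vanishing of $g$ is shown to be necessary for resonance, so the criterion now covers every equation (1.2). Also, Corollary 4.2 sums the composite expansion of (1.3) by a Borel–Laplace formula, uniformly up to the turning point. Such a summation was left open in [FS2, §4.3].

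The method is to dilate the interval by a factor $r$ while keeping $\kappa=r^p/\varepsilon$ fixed, where $p-1$ is the order of the turning point. The singular part of the equation is then independent of $r$, so solutions are as regular in $r$ as the coefficients are in $x$. The formal condition becomes flatness at $r=0$, and the passage from local to global becomes unique continuation in $r$.

**Keywords:** turning point, canard, resonance, quasi-analytic class, composite expansion, Laplace transform.

**AMS classification:** 34E20, 34E17, 26E10, 44A10.

## 2. Two introductory examples.

Let $p\ge2$ be even, and let $h\ge0$ be a smooth function on $[-1,1]$ whose support begins at $c\in[0,1[$. Every class that is not quasi-analytic contains such a function, for every $c$: square and translate a function with compact support. Fix $c<c''<c'<1$.

### 2.1. First example.

The equation $\varepsilon y'=px^{p-1}y+\varepsilon h(x)$ has the solution $y=0$ on $[-1,c]$. A solution bounded on $[-c',c']$ would give
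$$\int_{-c'}^{c'}e^{-x^p/\varepsilon}h\,dx=\big[e^{-x^p/\varepsilon}y\big]_{-c'}^{c'}=O(e^{-c'^p/\varepsilon}).$$
This is impossible, because the integral is at least a positive constant times $e^{-c''^p/\varepsilon}$.

Thus for $c>0$ there is a local canard and no global one. For $c=0$ all formal conditions hold, since $h$ is flat at $0$, but there is no local canard.

For a general $h$, the integral vanishes when the primitive of $h$ is even. Theorem 3.3 shows that every canard of (1.3) comes from a symmetry of this kind.

### 2.2. Second example.

The equation $\varepsilon z''-px^{p-1}z'-h(x)z=0$ has the solution $z=1$ on $[-1,c]$. Suppose $z$ is resonant on $[-c',c']$. Its limit is a nonzero multiple of $\exp(-\int h/px^{p-1})$, so it has no zeros.

For any bounded solution of (1.2), the inequality $\|z'\|_\infty\le2\lambda^{-1}\|z\|_\infty+\lambda\|z''\|_\infty$, with $\lambda$ a small multiple of $\varepsilon$, gives

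$$z'=O(1/\varepsilon).\tag{2.1}$$

Hence
$$\int_{-c'}^{c'}e^{-x^p/\varepsilon}(\varepsilon z'^2+hz^2)\,dx=\big[\varepsilon e^{-x^p/\varepsilon}zz'\big]_{-c'}^{c'}=O(e^{-c'^p/\varepsilon}),$$
which is again impossible.

So both implications, formal $\Rightarrow$ local and local $\Rightarrow$ global, fail in every class that is not quasi-analytic.

## 3. The canard function: general study.

### 3.1. Notation.

In this part $f$ is continuous and $xf(x)>0$ for $x\ne0$. The turning point may have infinite order. Put
$$F(x)=\int_0^xf,\qquad T_{\max}=\min(F(a),F(b)),\qquad I_T=\{x\in I: F(x)\le T\}.$$
Assume that $P=\sum P_{jk}(x)y^j\varepsilon^k$ has real measurable coefficients and that, for some $R>0$,
$$\ell(x):=\sum|P_{jk}(x)|R^{j+k}\in L^1(I).$$

A *canard on $J$* is a family of solutions of (1.3) on $J$, defined for all small $\varepsilon$, with $|y|\le R/2$. Since $j2^{1-j}\le1$, the function $P$ has Lipschitz constant $\ell(x)/R$ in this range. Two solutions bounded by $R/2$ between $0$ and $x$ therefore satisfy

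$$(y_1-y_2)(x)=(y_1-y_2)(0)\,e^{F(x)/\varepsilon+O(1)}.\tag{3.1}$$

Let $\mathcal A_\rho$ be the convolution algebra $L^1(\mathbb R_+,e^{-\rho t}dt)$, its elements being extended by $0$ to $t<0$. For $\varepsilon\le1/\rho$, the Laplace transform $\mathcal L\psi(\varepsilon)=\int e^{-t/\varepsilon}\psi(t)\,dt$ is multiplicative and has norm at most $1$. The constant function $\mathbf 1$ has norm $1/\rho$ and transform $\varepsilon$.

The following form of the theorem on bounded moments is classical [Mi].

**Lemma 3.1.** *Let $\psi\in\mathcal A_\rho$. If $\psi=0$ on $[0,T]$, then $\mathcal L\psi(\varepsilon)=o(e^{-T/\varepsilon})$. Conversely, if $\mathcal L\psi(1/n)=O(e^{-nT})$ for integers $n\to\infty$, then $\psi=0$ almost everywhere on $[0,T]$.*

*Proof.* The first assertion follows from dominated convergence. It implies, under the second hypothesis, that the numbers $\mu_n=\int_0^Te^{n(T-t)}\psi\,dt$ are bounded. For $0<v<T$,
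$$\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}e^{-nkv}\mu_{nk}=\int_0^T\big(1-\exp(-e^{n(T-v-t)})\big)\psi(t)\,dt.$$
As $n\to\infty$, the left side tends to $0$ and the right side tends to $\int_0^{T-v}\psi$. ∎

### 3.2. A Volterra equation.

Put
$$Q(x,\psi)=\sum_{j+k\ge1}P_{jk}(x)\,\psi^{*j}*\mathbf 1^{*k}.$$
Define $\sigma\in L^1(\mathbb R_+)$ by $\sigma(F(x))=P_{00}(x)/f(x)$ for $0<x\le b$, and $\sigma=0$ beyond $F(b)$. For $0\le x\le b$ and $t\ge0$, consider

$$\varphi_x(t)=-\sigma(F(x)+t)-\int_x^bQ(s,\varphi_s)\big(F(x)+t-F(s)\big)\,ds.\tag{3.2}$$

**Lemma 3.2.** *For $\rho$ large, (3.2) has a unique solution $\varphi^+$ in the ball of radius $R/2$ of $C([0,b],\mathcal A_\rho)$, and it does not depend on $\rho$. The function $y^+(x,\varepsilon)=\mathcal L\varphi^+_x(\varepsilon)$ solves (1.3) and tends to $0$ uniformly on $[0,b]$.*

*On each triangle $\mathcal T_T=\{x,t\ge0: F(x)+t\le T\}$, equation (3.2) is self-contained, involves only the coefficients on $I_T\cap[0,b]$, and has the same uniqueness property.*

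*Proof.* The number
$$q(\rho)=\sup_{0\le x\le b}\int_x^be^{-\rho(F(s)-F(x))}\ell(s)\,ds$$
tends to $0$ as $\rho\to\infty$, as one sees by splitting the integral at $s=x+\delta$. Take $\rho\ge1/R$ with $q(\rho)\le R/2$.

Translation to the right by $u$ has norm $e^{-\rho u}$ on $\mathcal A_\rho$ and is strongly continuous in $u$. So the right side of (3.2) maps the ball into itself, with Lipschitz constant $q(\rho)/R\le1/2$. The Picard iterates starting from $0$ do not depend on $\rho$.

Applying $\mathcal L$ gives
$$y^+(x,\varepsilon)=-\int_x^be^{(F(x)-F(s))/\varepsilon}P(s,y^+,\varepsilon)\,ds.$$
Thus $y^+$ solves (1.3), and $|y^+|\le q(1/\varepsilon)$.

Finally, a convolution on $[0,u]$ depends only on its factors on $[0,u]$, and the integrand of (3.2) vanishes when $F(s)>F(x)+t$. The same contraction therefore acts on functions restricted to $\mathcal T_T$. ∎

The reflection $x\mapsto-x$ replaces $(f,P)$ by $(-f(-x),-P(-x,y,\varepsilon))$. It yields $\varphi^-_x$ and a solution $y^-$ for $a\le x\le0$. Define the **canard function** by

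$$H(x)=\int_0^{F(x)}\varphi^\pm_0(t)\,dt\qquad\text{for }\pm x\ge0.\tag{3.3}$$

### 3.3. The criterion.

**Theorem 3.3.** *For $0<T\le T_{\max}$, the following are equivalent.*

- (a) *There is a canard on $I_T$ that tends uniformly to $0$.*
- (b) *For $\varepsilon=1/n$ and all large integers $n$, there is a solution on $I_T$ bounded by $R/2$.*
- (c) *$H(x)=H(\bar x)$ whenever $F(x)=F(\bar x)\le T$.*

*If they hold for $T=T_{\max}$, there is a canard on all of $I$.*

**Remarks.**

1. The value $H(x)$ depends only on the equation between $0$ and $x$. The height at which the symmetry (c) first fails is the exact height of the buffer points.

2. For $P=h(x)$ one finds $H(x)=-\int_0^xh$. For $P=h(x)+y^2$ and $x>0$, the iteration begins
$$H(x)=-\int_0^xh-\iiint h(s_1)h(s_2)\,ds\,ds_1\,ds_2+\cdots,$$
the triple integral being taken over $0<s<\min(s_1,s_2)$ and $F(s_1)+F(s_2)-F(s)<F(x)$.

*Proof.* Put $\psi=\varphi_0^+-\varphi_0^-$. Then $(y^+-y^-)(0,\varepsilon)=\mathcal L\psi(\varepsilon)$, and (c) says that $\psi=0$ almost everywhere on $[0,T]$.

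Clearly (a) implies (b). Under (b), formula (3.1) shows that the given solution differs from both $y^+$ and $y^-$ at $0$ by $O(e^{-nT})$. Lemma 3.1 gives (c).

Under (c), we have $(y^+-y^-)(0,\varepsilon)=o(e^{-T/\varepsilon})$. By (3.1), the continuation of $y^+$ stays within $o(1)$ of $y^-$ on $I_T\cap[a,0]$. So $y^+$ is a canard on $I_T\cup[0,b]$, and likewise $y^-$ is one on $[a,0]\cup I_T$. For $T=T_{\max}$, one of these intervals is $I$. ∎

### 3.4. The equations that have a canard.

**Theorem 3.4.** *Fix $f$, the $P_{jk}$ with $j+k\ge1$, and the restriction of $P_{00}$ to $[a,0]$. For each $T\le T_{\max}$, at most one integrable choice of $P_{00}$ on $I_T\cap[0,b]$ produces a canard on $I_T$. For $T$ small, exactly one does.*

*Proof.* Subtract (3.2) at $(0,F(x)+t)$ from (3.2) at $(x,t)$. This eliminates $\sigma$:

$$\varphi_x(t)=\varphi_0(F(x)+t)+\int_0^xQ(s,\varphi_s)\big(F(x)+t-F(s)\big)\,ds.\tag{3.4}$$

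By Theorem 3.3, a canard on $I_T$ exists exactly when $\varphi^+_0$ equals the known function $\varphi_0^-$ on $[0,T]$.

Suppose two choices achieve this. Let $n(x)$ be the $L^1[0,T-F(x)]$ norm of the difference of the two solutions. Then (3.4) gives $n(x)\le C\int_0^x\ell\,n$, so $n=0$ by Gronwall's lemma. Equation (3.2) at $x=0$ then determines $\sigma$ on $[0,T]$.

For existence, take $T\le R$ so small that $\int_0^T|\varphi_0^-|+\int_{I_T}\ell\le R/2$, where $\ell$ is formed from the given coefficients. With $\varphi_0=\varphi_0^-$, equation (3.4) on $\mathcal T_T$ is a contraction on the ball of radius $R/2$ for the unweighted norms. Define $\sigma$ on $[0,T]$ by (3.2) at $x=0$. Then (3.2) holds on $\mathcal T_T$, and Lemma 3.2 identifies our solution with $\varphi^+$. ∎

## 4. The canard function: study in Denjoy–Carleman classes.

### 4.1. Notation.

Let $(m_n)$ be nondecreasing and logarithmically convex, with $m_0=1$. For a smooth function on a compact interval with values in a Banach algebra, put
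$$\|u\|_K=\sum_{n\ge0}\frac{\sup\|u^{(n)}\|}{K^nn!\,m_n}.$$
This norm is submultiplicative, by Leibniz's formula and $m_jm_k\le m_{j+k}$. The class $\mathcal C_m$ consists of the functions for which it is finite for some $K$. Every smooth function lies in some class, and $m_n\equiv1$ gives the analytic functions.

I use the following standard facts [BM, §4].

- The class is stable under composition, with uniform bounds, and under inversion of diffeomorphisms.
- It is *quasi-analytic*, meaning that a function flat at one point vanishes identically, exactly when $\sum m_n/((n+1)m_{n+1})=\infty$. Otherwise it contains nonzero functions with compact support.

Differentiation, and division by a power of $x$, may require replacing $m_n$ by $m_{n+k}/m_k$. This does not affect quasi-analyticity and will be done without comment.

Equation (1.3) is *of class $\mathcal C_m$* if $\|f\|_K+\sum\|P_{jk}\|_KR^{j+k}<\infty$ for some $K$ and $R$.

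From now on the turning point has finite order $p-1$, with $p$ even. This is automatic in a quasi-analytic class. Taking $\operatorname{sign}(x)F(x)^{1/p}$ as the new variable, we may assume

$$F(x)=x^p.\tag{4.1}$$

Put $\eta=\varepsilon^{1/p}$. The substitution $x=\eta X$ gives the *inner equation*, and the formal conditions below ask for a formal solution in powers of $\eta$ whose coefficients have polynomial growth in $X$. The normalization (4.1) changes $X$ by a series in $\eta$ with polynomial coefficients and a linear leading term, so it does not affect these conditions.

### 4.2. Regularity and summation.

For $r\in I$ and $0\le\theta\le1$, with $\pm$ the sign of $r$, put
$$\mathcal H(r,\theta)=\int_0^{r^p-(r\theta)^p}\varphi^\pm_{r\theta}(t)\,dt .$$
Thus $\mathcal H(r,0)=H(r)$.

**Theorem 4.1.** *If (1.3) is of class $\mathcal C_m$ and satisfies (4.1), then $\mathcal H(\cdot,\theta)$ is of class $\mathcal C_m$ on $I$, uniformly in $\theta$. In particular, the two halves of $H$ form a single function of class $\mathcal C_m$.*

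*Proof.* For $r\in I$, consider (3.2) on the interval $0\le\theta\le1$, with relief $\theta^p$ and with $P$ replaced by
$$P^{[r]}(\theta,y,\varepsilon)=rP(r\theta,y,r^p\varepsilon).$$
Call the solution $\varphi^{[r]}$. The map $\psi(t)\mapsto r^p\psi(r^pt)$ respects convolution and sends $\mathbf 1$ to $r^p\mathbf 1$. Comparing Picard iterates gives, for either sign of $r$,
$$\varphi^{[r]}_\theta(t)=r^p\varphi^\pm_{r\theta}(r^pt)\qquad(\theta^p+t\le1).$$
Hence $\mathcal H(r,\theta)=\int_0^{1-\theta^p}\varphi^{[r]}_\theta(t)\,dt$.

Now solve the dilated equations simultaneously, in the algebra of functions of $r$ with values in $C([0,1],\mathcal A_\rho)$ and finite norm $\|\cdot\|_K$. The coefficient $r^{1+pk}P_{jk}(r\theta)$ has norm at most $\|r\|_K^{1+pk}\|P_{jk}\|_K$.

The two linear operators in (3.2), acting on $P_{00}$ and on $Q$, do not depend on $r$. Since $s^p-\theta^p\ge(s-\theta)^p$, their norms are at most $\int_0^\infty e^{-\rho u^p}du\le\rho^{-1/p}$. The contraction of Lemma 3.2 therefore works in this algebra as soon as
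$$\rho\ge\|r\|_K^p/R,\qquad \rho^{-1/p}\|r\|_K\sum\|P_{jk}\|_KR^{j+k}\le R/2 .$$
So $r\mapsto\varphi^{[r]}$ is of class $\mathcal C_m$, and the same holds for $\mathcal H$. ∎

Let $\sum\mathcal H_n(\theta)r^n$ be the Taylor series of $\mathcal H$ at $r=0$. Let $\sum Y_n^\pm(X)\eta^n$ be the formal solution of the inner equation
$$Y'=pX^{p-1}Y+\eta P(\eta X,Y,\eta^p)$$
whose coefficients have polynomial growth at $\pm\infty$. It is unique because $e^{X^p}$ does not have polynomial growth.

**Corollary 4.2.** *Uniformly for $0\le x\le b$,*

$$y^+(x,\varepsilon)=\frac p\varepsilon\int_x^be^{(x^p-r^p)/\varepsilon}\,\mathcal H\Big(r,\frac xr\Big)r^{p-1}dr+O\big(e^{(x^p-b^p)/\varepsilon}\big).\tag{4.2}$$

*Moreover, for $X\ge0$,*

$$Y_n^+(X)=(-1)^nY_n^-(-X)=p\int_X^\infty e^{X^p-s^p}\,\mathcal H_n\Big(\frac Xs\Big)s^{n+p-1}ds.\tag{4.3}$$

**Remark.** In a quasi-analytic class this is a summation procedure. The composite expansion determines the $Y_n^+$ [FS2, §3.4]. After the substitution $s=Xv$, formula (4.3) is a Laplace transform in $X^p$, so it determines $\mathcal H_n$. These coefficients determine $\mathcal H$; in the analytic case one simply continues the convergent series $\sum\mathcal H_nr^n$ along $I$. Then (4.2) recovers the solution. By (3.1), its error term has the size of the ambiguity due to the choice of $y(b)$.

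*Proof.* Cut the Laplace integral for $y^+$ at $t=b^p-x^p$, integrate by parts, and put $t=r^p-x^p$. This gives (4.2).

Now put $x=\eta X$ and $r=\eta s$, and apply Taylor's formula to $\mathcal H$. We obtain an expansion of $y^+(\eta X,\varepsilon)$ in powers of $\eta$, locally uniform in $X$, whose coefficients are the integrals in (4.3). They have polynomial growth. They form a formal solution, as one sees by inserting the expansion in the integrated inner equation. For $y^-(-\eta X,\varepsilon)$, replace $\eta$ by $-\eta$. ∎

**Corollary 4.3.** *If (1.3) is of a quasi-analytic class, the following are equivalent.*

- (a) *$Y_n^+(0)=Y_n^-(0)$ for all $n$.*
- (b) *There is a canard on a neighbourhood of $0$.*
- (c) *There is a canard on $I$.*

*Proof.* By (4.3),
$$Y_n^+(0)-Y_n^-(0)=\big(1-(-1)^n\big)\,\Gamma(1+n/p)\,H^{(n)}(0)/n!.$$
So (a) says that $H(x)-H(-x)$ is flat at $0$. By Theorem 3.3, (b) says that this function vanishes near $0$, and (c) that it vanishes wherever it is defined. By Theorem 4.1 it lies in a quasi-analytic class. ∎

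## 5. A continuation theorem.

For (1.1) and (1.2) it is easier to let $\kappa=r^p/\varepsilon$ range over a half-plane than to write a Volterra equation. The next statement then plays the role of Theorem 4.1.

Call a function of $\kappa$ *negligible* if it is $O(e^{-(1-\delta)\kappa})$ as $\kappa\to+\infty$, for every $\delta>0$. Let $\mathcal B$ be the Banach algebra of complex functions of $r\in[0,c]$ with finite norm $\|\cdot\|_K$.

**Theorem 5.1.** *Let $\kappa\mapsto u(\cdot,\kappa)\in\mathcal B$ be holomorphic for $\operatorname{Re}\kappa\ge\rho>0$, with $\|u\|_K\le Ce^{C|\kappa|^{1/2}}$. Consider the following statements.*

- (i) *Every Taylor coefficient of $u$ at $r=0$ is negligible.*
- (ii) *$u(r,\cdot)$ is negligible for all small $r>0$.*
- (iii) *$u(r,\cdot)$ is negligible for all $r\in[0,c]$.*

*Then (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). If $\mathcal C_m$ is quasi-analytic, then (i) $\Rightarrow$ (iii).*

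*Proof.* Since $\operatorname{Re}\kappa^{2/3}\ge\frac12|\kappa|^{2/3}$, the integral
$$\check u(r,\tau)=\frac1{2\pi i}\int_{\operatorname{Re}\kappa=\rho}e^{\kappa\tau-\kappa^{2/3}}u(r,\kappa)\,d\kappa$$
converges in $\mathcal B$ and has norm $O(e^{\rho\tau})$. By Laplace inversion, $e^{-\kappa^{2/3}}u=\int_0^\infty e^{-\kappa\tau}\check u\,d\tau$ for $\kappa>\rho$.

Let $\lambda$ be a continuous linear form on $\mathcal B$. By Lemma 3.1, $\lambda u$ is negligible exactly when $\lambda\check u=0$ for $0\le\tau\le1$. The three statements thus say that, for each $\tau\in[0,1]$, the function $\check u(\cdot,\tau)\in\mathcal C_m$ is respectively flat at $0$, zero near $0$, and zero everywhere. ∎

## 6. Applications.

### 6.1. Canards of equations that are analytic in no variable.

Call $\mathcal C_m$ *tame* if
$$m_{j+k}\le C^{j+k}m_jm_k\qquad\text{and}\qquad\log m_n=o(n\log n).$$
The analytic class and all the logarithmic classes mentioned in Part 1 are tame.

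Let $\Phi$ be real and of class $\mathcal C_m$ near $I\times\{(0,0)\}$, that is, $|\partial^\alpha\Phi|\le C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}$. Assume that $\Phi(x,0,0)=0$, and that $f(x)=\partial_y\Phi(x,0,0)$ satisfies $xf(x)>0$ for $x\neq0$ and has a zero of order $p-1$. The *weight condition* requires an integer $d\in[1,p-1]$ such that

$$k+dl+pj\ge p+d-1\quad\text{for every monomial }x^ky^l\varepsilon^j\text{ in the Taylor series of }\Phi\text{ at }0.\tag{6.1}$$

It is the hypothesis of [FS2, §6.3 and Theorem 7.2]. The inner equation is obtained from $x=\eta X$, $y=\eta^dY$. Its limit at $\eta=0$ is in general nonlinear.

**Theorem 6.1.** *Let $\mathcal C_m$ be tame and assume (6.1). Consider the following statements.*

- (a) *The inner equation has a formal solution $\sum Y_n(X)\eta^n$ whose coefficients are defined on $\mathbb R$ and have polynomial growth, with $Y_0$ bounded.*
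- (b) *Equation (1.1) has a solution that is $O(\eta^d)$ on a neighbourhood of $0$.*
- (c) *It has such a solution on every compact subinterval of $]a,b[$.*

*Then (c) $\Rightarrow$ (b) $\Rightarrow$ (a). If $\mathcal C_m$ is quasi-analytic, then (a) $\Rightarrow$ (c).*

*Proof.* Assume (4.1) and, by symmetry, $|a|\le b$. Fix $0<c<|a|$ and $c\le b'<b$. Steps 1 to 4 treat the right side, with $r\in[0,b']$. The left side is treated in the same way, with $r\in[0,c]$.

**Step 1: preparation.** Taylor's formula and (6.1) give
$$\Phi=px^{p-1}y+\varepsilon x^{d-1}h(x)+\varepsilon^2A_0+\varepsilon yA_1+\sum_{l=2}^px^{k_l}y^lA_l,$$
where $k_l=\max(0,p-1-d(l-1))$, and $h$ and the $A_l(x,y,\varepsilon)$ are of class $\mathcal C_m$. The right side of the inner equation is thus a polynomial in $X,Y,\eta,h$ and the $A_l$.

For large $X$ put $Y=X^{d-p}(w-h(x)/p)$. Using $\eta=x/X$, one finds

$$\frac{dw}{dX}=pX^{p-1}w+\frac EX,\tag{6.2}$$

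where $E$ is a fixed polynomial in $x,\,1/X,\,w,\,h,\,h'$ and the $A_l$.

By the theory of irregular singular points (see [FS2, §6.3]), the inner equation at $\eta=0$ has a unique solution $Y_0^+$ bounded at $+\infty$. The corresponding function $w_0$ is holomorphic and $O(X^{-p})$ for $|\arg X|\le\pi/2p$ and $|X|$ large. Suppose for the moment that

$$Y_0^+\text{ extends to }[0,+\infty[.\tag{6.3}$$

**Step 2: truncated problems for complex $\kappa$.** Let $\mathcal B$ be the algebra of Part 5 on $[0,b']$, with $K$ large. For $\operatorname{Re}\kappa\ge\rho$, put $\nu=|\kappa|^{-1/p}$ and $\eta=r\kappa^{-1/p}$. Then $\eta$ is an element of $\mathcal B$ of norm $O(\nu)$.

For a constant $L\ge1$, we use two segments:

- the *outer segment* $X=L+\kappa^{1/p}\theta$, $0\le\theta\le1$, on which $x=r\theta+L\eta$;
- the *inner segment* $0\le X\le L$.

As $x,y,\varepsilon$ are now complex, replace each function $G\in\{h,h',A_l\}$ by its Taylor polynomial of degree $N$. The centre is $(r\theta,0,0)$ on the outer segment and the origin on the inner one. For bounded $w$ or $Y$, the increments have norm $O(\nu)$.

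The first tameness condition gives $\|\partial^\alpha G(r\theta,0,0)/\alpha!\|_K\le C^{|\alpha|+1}m_{|\alpha|}$. So the terms of degree $n$, and their Lipschitz constants in $w$ or $Y$, are bounded by

$$C(C_1\nu)^nm_n,\tag{6.4}$$

where $C_1$ depends on $L$. By the second tameness condition,
$$\omega:=\max_{1\le n\le|\kappa|}C_1\nu\,m_n^{1/n}\longrightarrow0\qquad(\kappa\to\infty).$$
For $N\le|\kappa|$, each truncated $G$ therefore differs from its value at the centre by $O(\omega)$, both in norm and in Lipschitz constant. Consequently a constant $\Lambda$, independent of $L$ and $N$, bounds $E$ and its Lipschitz constant on $\|w\|_K\le1$, once $\rho$ is large in terms of $L$.

On the outer segment we solve

$$w(X)=-\int_X^{L+\kappa^{1/p}}e^{X^p-S^p}\,E\,\frac{dS}S.\tag{6.5}$$

The kernel does not depend on $r$. For $|\psi|\le\pi/2p$ and $t\ge0$, every term in the binomial expansion of $\frac d{dt}(L+te^{i\psi})^p$ has nonnegative real part, and the first has real part at least $L^{p-1}$. Hence $\int|e^{X^p-S^p}|\,|dS|\le L^{1-p}$.

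Fix $L$ so large that $\Lambda L^{-p}\le1/2$ and $|w_0|\le1$ on all outer segments. Then (6.5) is a contraction on the unit ball of continuous $\mathcal B$-valued functions.

The function $E$ differs from its value at $\eta=0$ by $O(\theta+\omega)$, and $\theta/|X|\le\nu$. So $w_0$ satisfies (6.5) up to $O(\omega)$, and the solution is $w_0+O(\omega)$. By (6.3) and Gronwall's lemma, the corresponding $Y$ continues along the inner segment and stays within $O(\omega)$ of $Y_0^+$.

Let $u_N(\kappa)\in\mathcal B$ be its value at $X=0$. It is holomorphic and uniformly bounded for $\operatorname{Re}\kappa\ge\max(\rho,N)$.

**Step 3: removing the truncation.** Fix an integer $N_0\ge\max(\rho,2p)$, and put $\omega_N=C_1m_N^{1/N}N^{-1/p}$, which tends to $0$. By (6.4), the contraction property and Gronwall's lemma,
$$\|u_N-u_{N-1}\|_K\le C\omega_N^N\,(N/|\kappa|)^{N/p}\qquad(N>N_0,\ \operatorname{Re}\kappa\ge N).$$
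Inverting the Laplace transform on $\operatorname{Re}\kappa=N$, we get $u_N-u_{N-1}=\int_0^\infty e^{-\kappa\tau}v_N(\tau)\,d\tau$, with $\|v_N(\tau)\|_K\le CN\omega_N^Ne^{N\tau}$. Thus
$$u^+=u_{N_0}+\int_0^1e^{-\kappa\tau}\sum_{N>N_0}v_N(\tau)\,d\tau$$
is holomorphic and bounded for $\operatorname{Re}\kappa\ge N_0$, with values in $\mathcal B$.

For real $\kappa$ and $n=\lfloor\kappa\rfloor-1$,
$$u^+-u_n=\sum_{N>n}\int_0^1e^{-\kappa\tau}v_N\,d\tau-\sum_{N_0<N\le n}\int_1^\infty e^{-\kappa\tau}v_N\,d\tau=O(e^{-\kappa}),$$
because $\sum N(e^2\omega_N)^N$ converges.

**Step 4: true solutions.** For real $\kappa$ and $r>0$, the construction of Step 2 also works, in the supremum norm, with the untruncated functions. It gives a solution $y_r^+=O(\eta^d)$ of (1.1) on $[0,r+L\eta]$. The Taylor remainders of order $n+1$ are $O(\omega^{n+1})=O(e^{-\kappa})$. Therefore
$$\eta^{-d}y_r^+(0)=u^+(r,\kappa)+O(e^{-\kappa}),$$
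uniformly in $r$.

For a given $\eta$, write $y^+=y^+_{b'}$. By (6.2), the difference of the functions $w$ attached to $y^+_r$ and $y^+$ solves a linear equation with coefficient $pX^{p-1}+O(1/X)$. This difference is at most $2$ at $X=L+\kappa^{1/p}$, so it is $O(e^{-\kappa})$ at $X=L$. The same bound then holds for the difference of the functions $Y$ at $0$.

Construct $u^-$ and $y^-$ on the left, and put $u=u^+-u^-$ and $\Delta(\eta)=\eta^{-d}(y^+-y^-)(0)$. We have proved

$$u(r,\kappa)=\Delta(r\kappa^{-1/p})+O(e^{-\kappa}),\quad\text{uniformly for }0<r\le c.\tag{6.6}$$

Under (6.3), the inner equation has a unique formal solution $\sum Y_n^+\eta^n$ that starts with $Y_0^+$ and has polynomial growth at $+\infty$. On $0\le X\le\log(1/\eta)$, the sum of its first $M$ terms is bounded and solves the inner equation up to $O(\eta^{M-1})$. Its difference with $\eta^{-d}y^+$ is bounded and solves a linear equation with coefficient $pX^{p-1}+O(1+X^{p-2})$ and forcing $O(\eta^{M-1})$. This difference is therefore $O(\eta^{M-1})$ at $X=0$. Hence

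$$\Delta(\eta)\sim\sum\big(Y_n^+(0)-Y_n^-(0)\big)\eta^n.$$

So (a) is equivalent to the following: (6.3) holds on both sides and $\Delta$ is flat.

**Step 5: conclusion.** Two solutions that are $O(\eta^d)$ between $x_0$ and $x$ satisfy

$$(y_1-y_2)(x)=(y_1-y_2)(x_0)\,e^{(x^p-x_0^p+O(\eta))/\varepsilon}.\tag{6.7}$$

Assume (b). The outer part of the construction does not use (6.3). By (6.7), the canard is exponentially close to $y^+$ at $x=L\eta$, so its rescaled value there tends to $Y_0^+(L)$. Since the rescaled canard is bounded on $[0,L]$, the function $Y_0^+$ cannot blow up there, and (6.3) holds. The same is true on the left. By (6.7) again, $\Delta$ is exponentially small, which gives (a).

Assume (a), and fix $M$. By (6.6) and the flatness of $\Delta$, the Taylor polynomial of degree $M-1$ of $u(\cdot,\kappa)$ is $O(r^M+e^{-\kappa})$. It is thus $O(e^{-\kappa})$ for $0<r\le e^{-\kappa/M}$. By equivalence of norms on polynomials of degree less than $M$, its coefficient of $r^n$ is $O(e^{-(1-n/M)\kappa})$. As $M$ is arbitrary, statement (i) of Theorem 5.1 holds.

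If the class is quasi-analytic, $u(c,\cdot)$ is negligible. By (6.6), $|\Delta|\le e^{-(c^p-o(1))/\varepsilon}$. By (6.7), $y^+$ stays $O(\eta^d)$ on $[-c',b']$ for every $c'<c$. This gives (c). ∎

**Corollary 6.2.** *Let $\Phi$ be as above, in a tame quasi-analytic class, but do not assume (6.1). If (1.1) has a formal solution $\sum_{n\ge1}y_n(x)\varepsilon^n$ with coefficients smooth near $0$, then it has a canard on every compact subinterval of $]a,b[$.*

*Proof.* We have $\partial_\varepsilon\Phi(x,0,0)=-fy_1=O(x^{p-1})$, so (6.1) holds with $d=p-1$. Substituting $x=\eta X$ in the Taylor series of the $y_n$ gives (a), with polynomial coefficients and $Y_0=0$. ∎

### 6.2. Ackerberg–O'Malley resonance.

Let $f=\sum f_k(x)\varepsilon^k$ and $g=\sum g_k(x)\varepsilon^k$ be real, with $\sum(\|f_k\|_K+\|g_k\|_K)R^k<\infty$. Assume that $xf_0(x)>0$ for $x\neq0$ and that $f_0$ has a zero of order $p-1$. No tameness is required, and nothing is assumed about the zeros of $g_0$.

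Away from $0$, the limit of a resonant solution solves $f_0z'=g_0z$. The inner equation has a limit as $\eta\to0$ when

$$g_0(x)=O(x^{p-2}).\tag{6.8}$$

Normalize the variable so that $f_0=px^{p-1}$. Under (6.8), write $g_0/f_0=D/x+O(1)$. The limit equation is then
$$Z''-pX^{p-1}Z'+pDX^{p-2}Z=0.$$
It has unique solutions $Z_0^\pm\sim|X|^D$ at $\pm\infty$. By variation of constants, each is the first term of a formal inner solution $\hat Z^\pm$ whose coefficients have polynomial growth at $\pm\infty$, as do their derivatives.

I use one result of [FS2, Lemma 7.7]: *if $Z_0^+$ and $Z_0^-$ are proportional, then $D$ is a nonnegative integer and $Z_0^+=(-1)^DZ_0^-$ is a polynomial of degree $D$.*

**Theorem 6.3.** *Consider the following statements.*

- (a) *Condition (6.8) holds, and the inner equation has a nonzero formal solution whose coefficients have polynomial growth at both $+\infty$ and $-\infty$.*
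- (b) *Equation (1.2) has a resonant solution on a neighbourhood of $0$.*
- (c) *It has one on every compact subinterval of $]a,b[$.*

*Then (c) $\Rightarrow$ (b) $\Rightarrow$ (a). If $\mathcal C_m$ is quasi-analytic, then (a) $\Rightarrow$ (c).*

**Remarks.**

1. Matkowsky's condition asks for a formal solution $\sum z_n(x)\varepsilon^n$ with smooth coefficients and $z_0$ not flat at $0$. It implies (a): we get (6.8) from $g_0=f_0z_0'/z_0$, and then substitute $x=\eta X$ in the Taylor series.

2. The proof also gives an exact criterion without quasi-analyticity. Under (6.8), there is resonance on all compact subintervals of $]-r,r[$ if and only if $\check W(r,\tau)=0$ for $0\le\tau\le1$. Here $W$ is the matrix defined below, and $\check W$ is its transform from Part 5.

*Proof.* Put $c=\min(|a|,b)$, and write $[\cdot,\cdot]$ for the determinant of two vectors.

**Step 1: the dilated equation.** For $0<r\le c$ and $\kappa=r^p/\varepsilon$, the function $Z(\theta)=z(r\theta)$ satisfies on $[-1,1]$

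$$Z''-(\kappa p\theta^{p-1}+\alpha)Z'+\kappa\beta Z=0,\tag{6.9}$$

where
$$\alpha=r\sum_{k\ge1}f_k(r\theta)(r^p/\kappa)^{k-1},\qquad\beta=r^{2-p}g(r\theta,r^p/\kappa).$$
For $\operatorname{Re}\kappa$ large, $\alpha$ and $\beta$ are bounded for each fixed $r$. Under (6.8) they are bounded in $\mathcal B$.

Let $U^\pm$ be the matrices sending $(Z,Z')(\pm1)$ to $(Z,Z')(0)$. The vector $(Z,\kappa^{-1/2}Z')$ solves a system with matrix $\operatorname{diag}(0,\kappa p\theta^{p-1})+O(|\kappa|^{1/2})$. In the direction of $0$, the propagator of the diagonal part has norm at most $1$ and does not depend on $r$. Gronwall's lemma and Liouville's formula give

$$\|U^\pm\|\le Ce^{C|\kappa|^{1/2}},\qquad\det U^\pm=O(e^{-\kappa}).\tag{6.10}$$

These bounds hold for each fixed $r$, and in $\mathcal B$ under (6.8). In the opposite direction, the same argument gives for every solution

$$|(z,z')(x)|\le|(z,z')(0)|\,e^{(x^p+o(1))/\varepsilon}.\tag{6.11}$$

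Let $W$ be the matrix with entries $W_{ij}=[U^+e_i,U^-e_j]$, where $e_1,e_2$ is the standard basis. Under (6.8), Theorem 5.1 applies to these entries. If $v=U^+v^+=U^-v^-$, the linear relation between three vectors of the plane gives

$$W_{ij}\,v=\det U^+\,[e_i,v^+]\,U^-e_j+\det U^-\,[v^-,e_j]\,U^+e_i.\tag{6.12}$$

**Step 2: local resonance implies (ii).** Let $z$ be resonant on $[-\delta,\delta]$, and let $r\le\delta$. Let $v$ and $v^\pm$ be the Cauchy data of $Z$ at $0$ and $\pm1$. By (2.1), $v^\pm=O(\kappa)$.

The limit of $z$ has no zero on at least one side of $0$. Applying (6.11) at arbitrarily small $x$ on that side gives $|v|\ge e^{-o(\kappa)}$. By (6.10) and (6.12), $W(r,\cdot)$ is negligible.

**Step 3: two outer solutions.** Put $\mu=g_0/f_0$. Define $z^+$ by $z^+(b)=1$ and $z^{+\prime}(b)=\mu(b)$, and put $\zeta^+=\exp\int_b^x\mu$. Define $z^-$ and $\zeta^-$ in the same way at $a$.

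The function $q=z^{+\prime}/z^+-\mu$ vanishes at $b$ and solves $\varepsilon q'=px^{p-1}q+\varepsilon E$, where
$$E=\frac{f-f_0}\varepsilon(q+\mu)-\frac{g-g_0}\varepsilon-(q+\mu)^2-\mu'.$$
Under (6.8), $|E|\le C_0x^{-2}$ as long as $|q|\le1/x$. Variation of constants then gives $|q|\le C_0\varepsilon x^{-p-1}$, which is less than $1/x$ for $x\ge L\eta$ if $L$ is large. Hence

$$z^+=\zeta^+e^{O(\varepsilon x^{-p})},\qquad z^{+\prime}/z^+=O(1/x)\qquad(L\eta\le x\le b).\tag{6.13}$$

Without (6.8), the same argument works on every interval $[x_1,b]$ with $x_1>0$.

In both cases, the Cauchy data of $z^\pm$ at $\pm r$ are bounded, and by (6.11) their Cauchy data at $0$ have size at least $e^{-o(1/\varepsilon)}$. If $W(r,\cdot)$ is negligible, then

$$|(z^+z^{-\prime}-z^{+\prime}z^-)(0)|\le e^{-(r^p-o(1))/\varepsilon}.\tag{6.14}$$

**Step 4: local resonance implies (6.8).** By Steps 2 and 3, the sine of the difference of the Prüfer angles of $z^+$ and $z^-$ at $0$ tends to zero. This difference is continuous in $\varepsilon$, so it is bounded. Up to a bounded term, it equals $\pi$ times the total number of zeros of $z^-$ in $[a,0]$ and of $z^+$ in $[0,b]$. That number is therefore bounded.

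Suppose that $g_0$ has order $k<p-2$ at $0$. The resonant limit is bounded, and it is a nonzero multiple of $\exp\int\mu$ on one side. This forces $g_0>0$ near $0$ on that side.

The Liouville normal form of (1.2) is $w''+Vw=0$, with
$$V=\frac g\varepsilon+\frac{\partial_xf}{2\varepsilon}-\frac{f^2}{4\varepsilon^2}.$$
For $\eta\le|x|\le2\eta$ on that side, $\eta^2V\ge C^{-1}\eta^{k+2-p}-C$, which tends to infinity. By Sturm's comparison theorem the number of zeros tends to infinity, a contradiction.

**Step 5: under (6.8), the formal condition is equivalent to (i).** The substitution $X=\kappa^{1/p}\theta$, $\eta=r\kappa^{-1/p}$ turns a formal inner solution into a solution of (6.9) in formal powers of $r$. If its coefficients have polynomial growth at $\pm\infty$, its Cauchy data $v^\pm\in\mathbb R[[r]]^2$ at $\pm1$ have coefficients of polynomial growth in $\kappa$.

Assume (a), and divide the formal solution by a power of $\eta$ so that its first term is nonzero. One component of its Cauchy data $v$ at $0$ is then invertible in $\mathbb R[[r]]$, and the inverse has coefficients of polynomial growth in $\kappa$. Reading (6.12) in $\mathbb R[[r]]$ and using (6.10), we obtain (i).

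Conversely, assume (i). Let $\sum\gamma_n\eta^n$ be the Wronskian of $\hat Z^+$ and $\hat Z^-$ at $0$. Then
$$\sum_n\gamma_n\kappa^{(1-n)/p}r^n=\sum_{i,j}W_{ij}v_i^+v_j^-$$
has negligible coefficients, so all $\gamma_n$ vanish. Thus $\hat Z^+$ and $\hat Z^-$ are proportional over $\mathbb R[[\eta]]$, which is (a).

Steps 2, 4 and 5, with Theorem 5.1, prove (b) $\Rightarrow$ (a). In a quasi-analytic class, Step 5 and Theorem 5.1 show that (a) makes $W(c,\cdot)$ negligible.

**Step 6: construction of the resonant solution.** Assume (6.8) and that $W(r,\cdot)$ is negligible. Write $\zeta^\pm=C_\pm|x|^DB(x)$, with $B$ smooth and $B(0)=1$.

The functions $\eta^{-D}z^\pm(\eta X)$ solve a regular perturbation of the limit inner equation. By (6.13), their Cauchy data at $\pm L$ are bounded, and every limit point is asymptotic to $C_\pm|X|^D$. So they converge to $C_\pm Z_0^\pm$ in $C^1_{\rm loc}(\mathbb R)$. By (6.14), $Z_0^+$ and $Z_0^-$ are proportional. Hence $D\in\mathbb N$, and $Z_0^\pm=1$ if $D=0$.

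It follows that $z^\pm\to\zeta^\pm$ uniformly on the respective half-intervals. Indeed, for $|x|\ge L'\eta$ the error is $O(L'^{-p})$ by (6.13), with $L'$ arbitrarily large. For $|x|\le L'\eta$, both functions tend to $0$ if $D>0$, and to $C_\pm$ if $D=0$.

By (6.14), there is $\lambda(\varepsilon)\to(-1)^DC_+/C_-$ such that $z^+-\lambda z^-$ has Cauchy data at $0$ of size at most $e^{-(r^p-o(1))/\varepsilon}$. By (6.11), this difference tends to $0$ uniformly on $[-r',r']$ for each $r'<r$. So $z^+$ is resonant on $[-r',b]$ and $\lambda z^-$ is resonant on $[a,r']$, both with limit $C_+x^DB(x)$. Taking $r=c$ gives (c). ∎

## 7. Historical remarks.

Resonance was discovered by Ackerberg and O'Malley [AO], and the formal condition is due to Matkowsky [Ma]. Olver [O] and Kopell [K] studied sufficient conditions. For analytic equations with a simple turning point, Sibuya [Sib] proved the sufficiency of Matkowsky's condition on a disc, and Lin [L] removed the restriction to a disc. The passage from formal to true canards for analytic systems is treated in [CRSS].

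The passage from local to global for nonlinear equations is due to Fruchard and Schäfke [FS1] for canards with bounded derivatives. De Maesschalck [DM1, DM2] extended it to resonant solutions and canards without this property. The criteria in terms of inner expansions come from [FS2]. All these global results assume analyticity. In the smooth category, De Maesschalck and Dumortier [DD] obtain canards by adjusting a control parameter, which is a different question from the one treated here.

That flat perturbations can destroy conclusions of this kind is well known; see for instance [LWZ] on block-diagonalization. The new half of the main theorem is the positive one.

Integral equations in the Borel plane are standard in exact WKB analysis [DLS, N]. Their use with integrable coefficients, away from turning points, goes back to Simon's $A$-amplitude [Sim]. Theorem 3.4 is an analogue of his local Borg–Marchenko theorem, and its uniqueness proof follows his. The Riccati equation and the Wronskian identity in 6.2 are used as in [FS2]. What is added is the dilation parameter $r$, together with the summation of Taylor truncations in 6.1.

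Three questions are not settled here. I do not know whether tameness can be dropped from Theorem 6.1. That theorem does not cover systems, or nonlinear turning points that violate (6.1). The uniform summation formula (4.2) is proved only in the quasi-linear case.
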